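\documentclass[11pt]{amsproc}

\usepackage[hmargin=3.2cm,vmargin=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=black]{hyperref}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sfC}{\mathsf C}
\newcommand{\cstar}{C*}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[definition]{Question}
\newtheorem*{claim}{Claim}

\begin{document}

\title[Ulam stability without classification]{Ulam stability for classifiable \cstar-algebras without classification}
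\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alekseev, Farah and Thom that stably finite Elliott-classifiable \cstar-algebras are Ulam stable with respect to von Neumann algebras. The proof works directly from nuclearity and $\cZ$-stability. The only stability result it quotes is Johnson's theorem on linear maps. As a complement, we give an elementary substitute for the expander estimate in Roydor's extension of the theorem to all nuclear \cstar-algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ulam \cite{Ul} asked when a map that respects a group operation up to a small uniform error lies uniformly close to a homomorphism. Positive answers were given by Hyers \cite{Hy} for additive maps between Banach spaces and by Kazhdan \cite{Kaz} for unitary representations of amenable groups. For Banach algebras, Johnson \cite{Jo} treated maps that are exactly linear and approximately multiplicative. The maps that arise from lifting isomorphisms between corona algebras need not be linear, which led to the following notion (\cite{Fa}, \cite{MV}). We write $A_1$ for the closed unit ball of $A$, and $x\approx_\delta y$ for $\|x-y\|\le\delta$.

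\begin{definition}
An \emph{$\varepsilon$-$*$-homomorphism} from a \cstar-algebra $A$ to a \cstar-algebra $B$ is a map $\varphi\colon A_1\to B_1$ such that
\begin{align*}
\varphi(a+b)&\approx_\varepsilon\varphi(a)+\varphi(b), &
\varphi(\lambda a)&\approx_\varepsilon\lambda\varphi(a),\\
\varphi(ab)&\approx_\varepsilon\varphi(a)\varphi(b), &
\varphi(a^*)&\approx_\varepsilon\varphi(a)^*
\end{align*}
for all $a,b\in A_1$ and $|\lambda|\le1$. The first condition is imposed only when $a+b\in A_1$.
\end{definition}

The maps considered in \cite{AFT} are defined on all of $A$, and their restrictions to $A_1$ satisfy this definition. For two maps defined on $A_1$ we put $d(\varphi,\psi)=\sup_{a\in A_1}\|\varphi(a)-\psi(a)\|$.

\begin{definition}
A class $\sfC$ of \cstar-algebras is \emph{Ulam stable with respect to von Neumann algebras} if some function $f$ with $\lim_{\varepsilon\to0}f(\varepsilon)=0$ has the following property. Whenever $\varphi$ is an $\varepsilon$-$*$-homomorphism from $A\in\sfC$ to a von Neumann algebra $M$, there is a $*$-homomorphism $\psi\colon A\to M$ with $d(\varphi,\psi)\le f(\varepsilon)$. We call $f$ a \emph{modulus} for $\sfC$.
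\end{definition}

A unital \cstar-algebra $A$ is \emph{Elliott-classifiable} if it is separable, simple and nuclear, satisfies the UCT, and is \emph{$\cZ$-stable}. The last condition means that $A\cong A\otimes\cZ$, where $\cZ$ is the Jiang--Su algebra. The earlier results relevant to this note are as follows.

\begin{theorem}\label{T.Known}
The following classes are Ulam stable with respect to von Neumann algebras.
\begin{enumerate}
\item Finite-dimensional and unital AF algebras, by McKenney--Vignati \cite{MV}, building on Farah \cite{Fa}.
\item\label{I.AFT} Stably finite Elliott-classifiable unital \cstar-algebras, by Alekseev--Farah--Thom \cite[Theorems~1 and~5.8]{AFT}.
\item\label{I.Roydor} All nuclear \cstar-algebras, by Roydor \cite{Ro}, who also showed that stability fails for every nonnuclear \cstar-algebra. \qed
\end{enumerate}
\end{theorem}

The proof of \eqref{I.AFT} in \cite{AFT} settles the abelian case by means of unitary groups. It then proves permanence under ideals, extensions, pullbacks, limits and abelian tensor factors, and invokes the classification theorem to obtain subhomogeneous models. Roydor's proof avoids classification and is the shortest we know. It combines three ingredients with Johnson's theorem. The first is the approximation theorem of Hirshberg--Kirchberg--White \cite{HKW}. The second is stability of cones over finite-dimensional algebras, which is taken from \cite{AFT} and rests on \cite{MV}, the abelian case and the permanence results. The third is an estimate for long convex combinations, obtained from the expanders $\mathrm{SL}_3(\mathbb Z/p\mathbb Z)$ and a Poincar\'e inequality in noncommutative $L^1$-spaces.

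Our purpose is to prove \eqref{I.AFT} without any of these three ingredients and without any part of Theorem~\ref{T.Known}. The following is proved as Theorem~\ref{T.Z}.

\begin{thm}\label{T.Main}
The class of unital, nuclear, $\cZ$-stable \cstar-algebras is Ulam stable with respect to von Neumann algebras, with modulus $O(\varepsilon^{1/4})$. In particular, so is the class of stably finite Elliott-classifiable unital \cstar-algebras.
\end{thm}

By Johnson's theorem it is enough to find a \emph{linear} map near $\varphi$. Two observations provide one. First, on a finite-dimensional algebra, a single integral turns a linear map within $1/4$ of $\varphi$ into a linear map within $23\varepsilon$ of $\varphi$. The finite-dimensional case then follows by induction on the dimension, with no accumulation of errors. Second, a completely positive map $v\colon M_n\to A$ has the form $x\mapsto w^*xw$ inside a large matrix algebra over $A$. So if $\varphi$ is defined on that matrix algebra, then $\varphi\circ v$ is nearly linear. The Jiang--Su algebra supplies the matrices, and nuclearity supplies maps $v$ that approximate the identity. Besides Johnson's theorem, we quote only the completely positive approximation property and basic facts about $\cZ$ from \cite{JS}.

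Several devices are borrowed. The plan of linearizing and then applying Johnson's theorem is that of \cite{MV} and \cite{Ro}. Our integral is a variant of Kazhdan's averaging \cite{Kaz}, and Kitaev \cite{Ki} alternates enlargement with error reduction in his work on approximate \cstar-algebras. The weak limit in Lemma~\ref{L.Cone} is the one used in \cite[Lemma~4.2]{AFT}. The factorization of $v$ goes back to Choi \cite{Ch} and was used in a similar way by Haagerup \cite{Ha85}. Johanesov\'a and Winter \cite{JW} used dimension drop algebras in $\cZ$ as a source of matrices in the similarity problem, and the two cones in such an algebra appear in \cite{RW}.

The same tools also simplify the proof of Roydor's more general result. The following is proved as Theorem~\ref{T.Nuclear+} and is not needed for Theorem~\ref{T.Main}.

\begin{thm}\label{T.Nuclear}
The class of all nuclear \cstar-algebras is Ulam stable with respect to von Neumann algebras, with modulus $O\big((\varepsilon\log(1/\varepsilon))^{1/2}\big)$ as $\varepsilon\to0$.
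\end{thm}

In \S\ref{S.General} we reduce the problem to linear approximation and remove the cone from a domain $C_0((0,1],D)$. Finite-dimensional algebras are treated in \S\ref{S.FD}, and the proof of Theorem~\ref{T.Main} is completed in \S\ref{S.Z}. Theorem~\ref{T.Nuclear} is proved in \S\ref{S.Nuclear}.

\section{General results}\label{S.General}

Throughout, $M$ is a von Neumann algebra and the constants in $O(\cdot)$ are absolute. We assume that $\varepsilon>0$ is smaller than a suitable absolute constant. This costs nothing, since $d(\varphi,0)\le1$. Homomorphisms are not required to be unital.

\begin{lemma}\label{L.Basic}
Let $\varphi$ be an $\varepsilon$-$*$-homomorphism from $A$ to $M$, and let $a,b\in A_1$.
\begin{enumerate}
\item\label{B.norm} $\|\varphi(a)\|\le\|a\|+\varepsilon$.
\item\label{B.cont} If $\|a-b\|\le1$, then $\|\varphi(a)-\varphi(b)\|\le\|a-b\|+2\varepsilon$.
\item\label{B.mid} $\varphi(\frac12(a+b))\approx_{3\varepsilon}\frac12(\varphi(a)+\varphi(b))$.
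\item\label{B.sum} If $a=a_1+\dots+a_r$ with all $a_i\in A_1$, then $\varphi(a)\approx_{2r^2\varepsilon}\sum_i\varphi(a_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{B.norm}, write $a$ as $\|a\|$ times a contraction. For \eqref{B.cont}, write $a=b+(a-b)$ and use \eqref{B.norm}. For \eqref{B.mid}, use additivity once and homogeneity twice. For \eqref{B.sum}, multiply by $r$ the estimate
\[
\tfrac1r\varphi(a)\approx_\varepsilon\varphi(a/r)\approx_{(r-1)\varepsilon}\textstyle\sum_i\varphi(a_i/r)\approx_{r\varepsilon}\frac1r\sum_i\varphi(a_i).\qedhere
\]
\end{proof}

We use Johnson's theorem \cite[Theorem~7.2]{Jo} in the form given in \cite[Theorem~2.4]{MV}, as do \cite{AFT} and \cite{Ro}. Its constant is absolute by Haagerup's theorem on the amenability of nuclear \cstar-algebras \cite{Ha83}.

\begin{theorem}[Johnson]\label{T.Johnson}
Let $A$ be a unital nuclear \cstar-algebra and $0<\delta\le1$. Suppose that $L\colon A\to M$ is linear, that $\|L\|\le1+\delta$, and that $L(ab)\approx_\delta L(a)L(b)$ and $L(a^*)\approx_\delta L(a)^*$ for all $a,b\in A_1$. Then there is a $*$-homomorphism $\psi\colon A\to M$ with $\|L-\psi\|=O(\sqrt\delta)$. \qed
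\end{theorem}

\begin{corollary}\label{C.Local}
Let $\varphi$ be an $\varepsilon$-$*$-homomorphism from a unital nuclear \cstar-algebra $A$ to $M$, and let $\varepsilon\le\eta\le1/5$. Suppose that for every finite $\cF\subseteq A_1$ there is a linear map $L_\cF\colon A\to M$ of norm at most $2$ such that $L_\cF(a)\approx_\eta\varphi(a)$ for $a\in\cF$. Then there is a $*$-homomorphism $\psi\colon A\to M$ with $d(\varphi,\psi)=O(\sqrt\eta)$.
\end{corollary}

\begin{proof}
Let $L$ be a cluster point of the net $(L_\cF)$ in the topology of pointwise weak* convergence. Then $L$ is linear, and $d(L,\varphi)\le\eta$ because closed balls in $M$ are weak* closed. By the triangle inequality, Theorem~\ref{T.Johnson} applies to $L$ with $\delta=5\eta$.
\end{proof}

We write $t$ for the identity function on $(0,1]$.

\begin{lemma}\label{L.Cone}
Let $D$ be a unital \cstar-algebra and let $\varphi$ be an $\varepsilon$-$*$-homomorphism from $C_0((0,1])\otimes D$ to $M$. Then there are a $3\varepsilon$-$*$-homomorphism $\Phi$ from $D$ to $M$ and $h\in M_1$ such that $\varphi(t\otimes y)\approx_{3\varepsilon}h\Phi(y)$ for all $y\in D_1$.
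\end{lemma}

\begin{proof}
Fix a nonprincipal ultrafilter $\cU$ on $\bbN$ and let $\Phi(y)$ be the weak* limit of $\varphi(t^{1/n}\otimes y)$ along $\cU$. The conditions on sums, scalars and adjoints pass to this limit. Let $x,y\in D_1$ and let $g\in C_0((0,1])$ be a contraction. We have $\varphi(g\otimes x)\varphi(t^{1/n}\otimes y)\approx_\varepsilon\varphi(gt^{1/n}\otimes xy)$, and $gt^{1/n}\to g$ uniformly. Lemma~\ref{L.Basic}\eqref{B.cont} therefore gives
\[
\varphi(g\otimes x)\Phi(y)\approx_{3\varepsilon}\varphi(g\otimes xy).
\]
Taking $g=t^{1/m}$ and letting $m\to\cU$, we get $\Phi(x)\Phi(y)\approx_{3\varepsilon}\Phi(xy)$. Taking $g=t$ and $x=1$, we get the last assertion with $h=\varphi(t\otimes1)$.
\end{proof}

\section{Linear approximation -- from corners to finite-dimensional algebras}\label{S.FD}

In this section we prove the following theorem. Its point is that the constant does not depend on the dimension.

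\begin{theorem}\label{T.FD}
Let $\varphi$ be an $\varepsilon$-$*$-homomorphism from a finite-dimensional \cstar-algebra $F$ to $M$, where $\varepsilon\le10^{-3}$. Then there is a linear map $L\colon F\to M$ with $d(L,\varphi)\le23\varepsilon$.
\end{theorem}

We first show that a crude approximation can always be improved.

\begin{lemma}\label{L.Improve}
In the setting of Theorem~\ref{T.FD}, suppose that some linear map $L\colon F\to M$ satisfies $d(L,\varphi)\le1/4$. Then some linear map $L'\colon F\to M$ satisfies $d(L',\varphi)\le23\varepsilon$.
\end{lemma}

\begin{proof}
Since $\varphi$ need not be measurable, we partition the unitary group $U(F)$ into finitely many Borel sets of diameter at most $\varepsilon$. On each of them, let $\chi$ be constant and equal to one of the values that $\varphi$ takes there. Then $\chi(u)\approx_{3\varepsilon}\varphi(u)$ for all $u\in U(F)$. Using normalized Haar measure, define a linear map $T\colon F\to M$ by
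\[
T(x)=\int_{U(F)}\chi(u)L(u^*x)\,du .
\]
Let $x$ be unitary. Since $\chi(xu)\approx_{7\varepsilon}\varphi(x)\chi(u)$ and $\|L\|\le5/4$, substituting $xu$ for $u$ gives
\[
T(x)=\int_{U(F)}\chi(xu)L(u^*)\,du\approx_{9\varepsilon}\varphi(x)T(1).
\]
Put $s=1-\varphi(1)+T(1)$. Then $\varphi(x)s\approx_\varepsilon\varphi(x)T(1)$, so $T(x)\approx_{10\varepsilon}\varphi(x)s$. Moreover, for every $u\in U(F)$ we have
\[
\chi(u)L(u^*)\approx_{1/4}\chi(u)\varphi(u^*)\approx_{4\varepsilon}\varphi(1).
\]
Hence $\|s-1\|\le1/2$ and $\|s^{-1}\|\le2$. The linear map $L'(x)=T(x)s^{-1}$ is thus within $20\varepsilon$ of $\varphi$ on $U(F)$. Every contraction in $F$ is the mean of two unitaries, so Lemma~\ref{L.Basic}\eqref{B.mid} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.FD}]
We use induction on $\dim F$. For $F=\bbC$ take $L(\lambda)=\lambda\varphi(1)$. If $\dim F>1$, there are $c_1,c_2\in F$ and proper \cstar-subalgebras $F^{(1)},F^{(2)}$ of $F$ such that
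\[
c_1^*c_1+c_2^*c_2=1,\qquad c_iFc_j^*\subseteq F^{(i)}\quad(i,j=1,2).
\]
Indeed, if $F$ has nontrivial centre, take complementary nonzero central projections $c_1,c_2$ and $F^{(i)}=c_iF$. If $F=M_n$, take $c_1=1-e_{nn}$, $c_2=e_{1n}$ and $F^{(1)}=F^{(2)}=c_1Fc_1$.

The inductive hypothesis gives linear maps $L_i\colon F^{(i)}\to M$ within $23\varepsilon$ of the restrictions of $\varphi$. Every $x\in F_1$ equals $\sum_{i,j}c_i^*(c_ixc_j^*)c_j$. By Lemma~\ref{L.Basic}\eqref{B.sum} and approximate multiplicativity,
\[
\varphi(x)\approx_{40\varepsilon}\sum_{i,j}\varphi(c_i^*)\varphi(c_ixc_j^*)\varphi(c_j)
\approx_{92\varepsilon}\sum_{i,j}\varphi(c_i^*)L_i(c_ixc_j^*)\varphi(c_j).
\]
The last expression is linear in $x$, and $132\varepsilon\le1/4$. Lemma~\ref{L.Improve} brings the error back down to $23\varepsilon$.
\end{proof}

Together with Corollary~\ref{C.Local}, this recovers the finite-dimensional theorem of \cite{MV} for von Neumann algebra targets.

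\begin{corollary}\label{C.FD}
Every $\varepsilon$-$*$-homomorphism from a finite-dimensional \cstar-algebra to $M$ is within $O(\sqrt\varepsilon)$ of a $*$-homomorphism. \qed
\end{corollary}

\section{Ulam stability for Elliott classifiable \cstar-algebras}\label{S.Z}

The result of this section is Theorem~\ref{T.Main}, which we restate. Within the section, $\approx$ stands for $\approx_{O(\sqrt\varepsilon)}$.

\begin{theorem}\label{T.Z}
Let $\varphi$ be an $\varepsilon$-$*$-homomorphism from a unital, nuclear, $\cZ$-stable \cstar-algebra $A$ to $M$. Then there is a $*$-homomorphism $\psi\colon A\to M$ with $d(\varphi,\psi)=O(\varepsilon^{1/4})$.
\end{theorem}

\subsection{Completely positive maps and matrix algebras}

\begin{lemma}\label{L.Choi}
Let $A$ be a unital \cstar-algebra, let $v\colon M_n\to A$ be a completely positive contraction, and let $k\ge n^2$. For every $\varepsilon$-$*$-homomorphism $\Phi$ from $M_k\otimes A$ to $M$ there is a linear map $L\colon M_n\to M$ such that $\Phi(1\otimes v(x))\approx L(x)$ for all contractions $x\in M_n$.
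\end{lemma}

\begin{proof}
The matrix $(v(e_{ij}))\in M_n(A)$ is positive, so it equals $c^*c$ for some $c\in M_n(A)$. Thus $v(x)=\sum_{r,i,j}c_{ri}^*x_{ij}c_{rj}$. Let $w\in M_k\otimes A$ have first column
\[
(c_{11},\dots,c_{1n},c_{21},\dots,c_{nn},0,\dots,0)^{\mathrm T}
\]
and all other columns zero. Let $\iota(x)=\diag(x,\dots,x,0)\in M_k$, with $n$ copies of $x$. Then
\begin{equation}\label{eq.Choi}
e_{11}\otimes v(x)=w^*(\iota(x)\otimes1)w,\qquad \|w\|^2=\|v(1)\|\le1.
\end{equation}

By Corollary~\ref{C.FD} there is a $*$-homomorphism $\sigma\colon M_k\to M$ with $\sigma(g)\approx\Phi(g\otimes1)$ for all contractions $g$. Define $\Theta\colon M\to M$ by
\[
\Theta(z)=\sum_{i=1}^k\sigma(e_{i1})z\sigma(e_{1i}).
\]
This map is completely positive and $\Theta(1)=\sigma(1)$, so it is a contraction.

Fix a contraction $x\in M_n$ and put $y=\Phi(1\otimes v(x))$. We have $\sigma(g)y\sigma(g)^*\approx y$ for all $g\in U(M_k)$, so the Haar average $y'$ of these elements satisfies $y'\approx y$. Since $y'$ commutes with $\sigma(M_k)$, we have $\Theta(y')=\sigma(1)y'=y'$. Hence $y\approx\Theta(y)$, and \eqref{eq.Choi} gives
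\[
y\approx\Theta\big(\sigma(e_{11})y\sigma(e_{11})\big)\approx\Theta\big(\Phi(e_{11}\otimes v(x))\big)\approx\Theta\big(\Phi(w^*)\sigma(\iota(x))\Phi(w)\big).
\]
The last expression is linear in $x$.
\end{proof}

\subsection{Two cones in the Jiang--Su algebra}

We need two standard facts. The first is that $\cZ$, by its construction \cite[\S2]{JS}, contains unital copies of dimension drop algebras
\[
Z_{k_0,k_1}=\{g\in C([0,1],M_{k_0}\otimes M_{k_1}):g(0)\in M_{k_0}\otimes1,\ g(1)\in1\otimes M_{k_1}\}
\]
with both $k_0$ and $k_1$ arbitrarily large. The formulas $g\mapsto g(1-\cdot)\otimes1$ and $g\mapsto1\otimes g$ define $*$-homomorphisms into $Z_{k_0,k_1}$ from $C_0((0,1],M_{k_0})$ and $C_0((0,1],M_{k_1})$, respectively. The two images of $t\otimes1$ add up to $1$. Tensoring with $A$, we obtain $*$-homomorphisms $\theta_j\colon C_0((0,1])\otimes M_{k_j}\otimes A\to A\otimes\cZ$ such that
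\begin{equation}\label{eq.Cones}
\theta_0(t\otimes1\otimes b)+\theta_1(t\otimes1\otimes b)=b\otimes1\qquad(b\in A).
\end{equation}

The second fact is that $\cZ\otimes\cZ\cong\cZ$ and that unital endomorphisms of $\cZ$ are approximately inner \cite[Theorems~7.6 and~8.7]{JS}. Composing one isomorphism $\cZ\otimes\cZ\to\cZ$ with suitable inner automorphisms, we get isomorphisms $\beta_m$ with $\beta_m(z\otimes1)\to z$ for all $z\in\cZ$. For $A=B\otimes\cZ$, the isomorphisms $\alpha_m=\id_B\otimes\beta_m\colon A\otimes\cZ\to A$ therefore satisfy $\alpha_m(a\otimes1)\to a$ for all $a\in A$.

\begin{proof}[Proof of Theorem~\ref{T.Z}]
Fix a finite set $\cF\subseteq A_1$. Since $A$ is nuclear, its identity map is a pointwise limit of compositions of completely positive contractions through matrix algebras \cite[Theorem~3.8.7]{BO}. So there are completely positive contractions $u\colon A\to M_n$ and $v\colon M_n\to A$, and an isomorphism $\alpha\colon A\otimes\cZ\to A$, such that
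\begin{equation}\label{eq.CPAP}
\alpha\big(v(u(a))\otimes1\big)\approx_\varepsilon a\qquad(a\in\cF).
\end{equation}
Choose $\theta_0,\theta_1$ as in \eqref{eq.Cones} with $k_0,k_1\ge n^2$. Lemma~\ref{L.Cone}, applied to $\varphi\circ\alpha\circ\theta_j$, gives $3\varepsilon$-$*$-homomorphisms $\Phi_j$ from $M_{k_j}\otimes A$ to $M$ and contractions $h_j\in M$. By \eqref{eq.Cones} they satisfy
\[
\varphi(\alpha(b\otimes1))\approx h_0\Phi_0(1\otimes b)+h_1\Phi_1(1\otimes b)\qquad(b\in A_1).
\]
Let $L_j\colon M_n\to M$ be the linear map that Lemma~\ref{L.Choi} provides for $\Phi_j$ and $v$, and put
\[
L_\cF(a)=h_0L_0(u(a))+h_1L_1(u(a)).
\]
Then $L_\cF$ is linear and $L_\cF(a)\approx\varphi\big(\alpha(v(u(a))\otimes1)\big)$ for all $a\in A_1$. In particular, $\|L_\cF\|\le2$. By \eqref{eq.CPAP} and Lemma~\ref{L.Basic}\eqref{B.cont}, we have $L_\cF(a)\approx\varphi(a)$ for $a\in\cF$. Now apply Corollary~\ref{C.Local} with $\eta=O(\sqrt\varepsilon)$.
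\end{proof}

\section{A complement: arbitrary nuclear \cstar-algebras}\label{S.Nuclear}

This section is independent of \S\ref{S.Z}. We follow the outline of \cite[\S2]{Ro}, with elementary replacements for its two stability ingredients. Here $\approx$ stands for $\approx_{O(\varepsilon\log(1/\varepsilon))}$.

\begin{theorem}\label{T.Nuclear+}
Let $\varphi$ be an $\varepsilon$-$*$-homomorphism from a nuclear \cstar-algebra $A$ to $M$. Then there is a $*$-homomorphism $\psi\colon A\to M$ with $d(\varphi,\psi)=O\big((\varepsilon\log(1/\varepsilon))^{1/2}\big)$.
\end{theorem}

The next lemma is a weaker form of \cite[Lemma~2.2]{Ro}, which has no logarithm and does not assume multiplicativity. By using multiplicativity we can replace the Poincar\'e inequality with a variance computation. The sampling scheme is the pairwise independent one of \cite{CG}.

\begin{lemma}\label{L.Mean}
Let $\varphi$ be an $\varepsilon$-$*$-homomorphism from any \cstar-algebra $A$ to $M$. If $m$ is a power of $2$ and $a_1,\dots,a_m\in A_1$, then $\varphi(\frac1m\sum_ja_j)\approx\frac1m\sum_j\varphi(a_j)$.
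\end{lemma}

\begin{proof}
Let $\delta(m)$ be the supremum of $\|\varphi(\frac1m\sum_ja_j)-\frac1m\sum_j\varphi(a_j)\|$ over all $m$-tuples in $A_1$. We have $\delta(2)\le3\varepsilon$, and averaging in two stages gives $\delta(mm')\le\delta(m)+\delta(m')$. From now on $m$ is a power of $2$. Let $N$ be the power of $2$ with $\varepsilon^{-2}\le N<2\varepsilon^{-2}$. Then $\delta(m)\le3\varepsilon\log_2N$ for $m\le N$.

\begin{claim}
There is $\eta=O(\varepsilon\log(1/\varepsilon))$ such that $\delta(m)\le\eta$ whenever $m\ge N$ and $\delta(m^2)\le1/4$.
\end{claim}

The lemma follows from the claim by induction. Indeed, we may assume $\eta\ge3\varepsilon\log_2N$. If $m\ge N$ and $\delta(m)\le\eta$, then $\delta((2m)^2)\le2(\eta+3\varepsilon)\le1/4$, and hence $\delta(2m)\le\eta$.

To prove the claim, index the $a_j$ by the field $K$ with $m$ elements, and fix $I\subseteq K$ with $|I|=N$. Put $a=\frac1m\sum_ja_j$, $b=\frac1m\sum_j\varphi(a_j)$ and $z=b-\varphi(a)$. For $(r,s)\in K^2$ define
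\[
Y=\frac1{2N}\sum_{i\in I}(a_{r+is}-a)\in A_1,\qquad X=\frac1N\sum_{i\in I}(\varphi(a_{r+is})-b)\in M.
\]
By Lemma~\ref{L.Basic}\eqref{B.mid} and the bound on $\delta(N)$, we have $2\varphi(Y)\approx X+z$. Let $\bbE$ denote the average over $(r,s)$. The variables $r+is$, for $i\in I$, are uniformly distributed and pairwise independent. The cross terms in the second moments therefore vanish, and
\[
\bbE X=0,\qquad\|\bbE X^*X\|\le\frac1N,\qquad\|\bbE YY^*\|\le\frac1{4N}.
\]
Let $Q=NYY^*(1+NYY^*)^{-1}\in A_1$. Since $0\le Q\le NYY^*$, we have $\|\bbE Q\|\le1/4$. By functional calculus, $\|Y-QY\|\le N^{-1/2}\le\varepsilon$. Hence $\varphi(Y)\approx\varphi(Q)\varphi(Y)$, which gives $(1-\varphi(Q))(X+z)\approx0$. Averaging, we obtain
\[
(1-\bbE\varphi(Q))\,z\approx\bbE(\varphi(Q)X).
\]
By the Cauchy--Schwarz inequality, the right-hand side has norm at most $\|\bbE X^*X\|^{1/2}\le\varepsilon$. Finally, $\|\bbE\varphi(Q)\|\le\delta(m^2)+\|\varphi(\bbE Q)\|\le\frac12+\varepsilon$. So $1-\bbE\varphi(Q)$ has an inverse of norm at most $3$, and $z\approx0$.
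\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Nuclear+}]
Fix a finite set $\cF\subseteq A_1$. By \cite[Theorem~1.4]{HKW} there are a finite-dimensional \cstar-algebra $F$, a completely positive contraction $u\colon A\to F$, and a convex combination $v$ of completely positive contractive order zero maps $F\to A$, such that $\|v(u(a))-a\|<\varepsilon$ for $a\in\cF$. After perturbing the weights and repeating terms, we may write $v=\frac1m\sum_{j=1}^mv_j$, where $m$ is a power of $2$ and each $v_j$ is one of these order zero maps.

By \cite[Corollary~4.1]{WZ}, $v_j(x)=\theta_j(t\otimes x)$ for a $*$-homomorphism $\theta_j\colon C_0((0,1])\otimes F\to A$. Lemma~\ref{L.Cone} and Theorem~\ref{T.FD} give linear maps $L_j\colon F\to M$ with $d(L_j,\varphi\circ v_j)=O(\varepsilon)$. By Lemma~\ref{L.Mean}, the linear map $L_\cF=\frac1m\sum_jL_j\circ u$ satisfies $L_\cF(a)\approx\varphi(v(u(a)))$ for $a\in A_1$. Hence $\|L_\cF\|\le2$ and $L_\cF(a)\approx\varphi(a)$ for $a\in\cF$. If $A$ is unital, Corollary~\ref{C.Local} completes the proof.

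That corollary also holds for nonunital $A$. Extend the map $L$ in its proof to the unitization by $L(1)=1$. The extension has norm $O(1)$, and it preserves products and adjoints up to $O(\eta)$ on the unit ball. The \cstar-identity gives $\|L\|^2\le\|L\|+O(\eta)$, so $\|L\|\le1+O(\eta)$ and Theorem~\ref{T.Johnson} applies.
\end{proof}

\section{Open problems}

The maps that witness instability for nonnuclear algebras in \cite{Ro} are linear, so they do not settle the following question.

\begin{question}
Is there a function $g$ with $\lim_{\varepsilon\to0}g(\varepsilon)=0$ such that every $\varepsilon$-$*$-homomorphism from an arbitrary \cstar-algebra to a von Neumann algebra is within $g(\varepsilon)$ of a linear map?
\end{question}

The one deep input to our proof of Theorem~\ref{T.Main} is the amenability of nuclear \cstar-algebras, which enters through Theorem~\ref{T.Johnson}.

\begin{question}
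For $\cZ$-stable algebras, does Theorem~\ref{T.Johnson} have a short proof from the completely positive approximation property alone?
\end{question}

\end{document}
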